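\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\sW}{\mathsf W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{Example}{Example}

\title{Optimal local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations}
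\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monmarch\'e and Reygner showed that a non-linear log-Sobolev inequality on a Wasserstein ball implies the local exponential convergence of a McKean--Vlasov gradient flow to an isolated stationary solution. For general regular interactions on $\R^d$, and without assuming isolation, we prove that this inequality is also necessary, and that it holds exactly at the Morse--Bott minimizers of the free energy. We then compute its optimal constant and the optimal convergence rate. Each is the minimum of the spectral gap of the linearized equation and of a constant determined by the confinement at infinity; the gap alone can be wrong. For pair interactions, with neither non-degeneracy nor analyticity of the potentials, a \L ojasiewicz inequality holds on a Wasserstein ball around every stationary solution. Hence every bounded solution converges, at least at an algebraic rate, and the stable stationary solutions are exactly the local minimizers. The stability criteria and the convergence result extend to the Vlasov--Fokker--Planck equation.
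\end{abstract}

\section{Introduction}

\subsection{Motivation}

The granular media equation
\begin{equation}\label{eq:GM}
\partial_t\rho_t=\na\cdot\big(\sigma^2\na\rho_t+(\na V+\rho_t\star\na W)\rho_t\big)
\end{equation}
is the gradient flow, for the Wasserstein distance $\cW_2$, of a free energy $\cF$. We denote by $\cD$ the dissipation, so that $\frac{\dd}{\dd t}\cF(\rho_t)=-\cD(\rho_t)$. At low temperature several stationary solutions may coexist, and convergence has to be studied near each of them. The main theorem of Monmarch\'e and Reygner \cite[Theorem 8]{MR} does so under the local non-linear log-Sobolev inequality (LSI)
\begin{equation}\label{NLLSI}
\forall\rho\in\cB(\rho_*,\delta),\qquad 0\le 2\lambda\big(\cF(\rho)-\cF(\rho_*)\big)\le\cD(\rho),\tag{\textbf{NL-LSI}}
\end{equation}
where $\cB(\rho_*,\delta)$ is the closed $\cW_2$ ball. If moreover the stationary solution $\rho_*$ is isolated, nearby solutions converge to it at rate $\lambda$. In \cite{MR} the inequality is checked for interactions that depend on some moments of the measure, when an associated fixed-point map is a contraction.

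This leaves three questions. When does \eqref{NLLSI} hold? What is the true rate? What happens when the inequality fails? We answer them for general regular interactions. Here is what the answer gives for the guiding example of \cite{MR}, taken in any dimension (the proof is in Section~\ref{sec:examples}).

\begin{prop}\label{prop:intro}
Let $d\ge1$, $V(x)=|x|^4/4-|x|^2/2$ and $W(x,y)=\kappa|x-y|^2$, with $\kappa,\sigma>0$. Let $\rho_*$ be a stationary solution of \eqref{eq:GM} with non-zero mean, and let $\lambda_*>0$ be the smallest non-zero decay rate of the equation linearized at $\rho_*$. There are $\delta,C>0$ such that every solution with $\rho_0\in\cB(\rho_*,\delta)$ converges to a rotation $\rho_\infty$ of $\rho_*$, and
\[
\forall t\ge0,\qquad \cW_2(\rho_t,\rho_\infty)\le Ce^{-\lambda_*t}\,\cW_2(\rho_0,\rho_*).
\]
This is false for any larger rate. Moreover \eqref{NLLSI} holds on some ball for every $\lambda<\lambda_*$, and for no $\lambda>\lambda_*$.
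\end{prop}

For $d=1$, \cite{MR} gives this convergence with a non-optimal rate. For $d\ge2$ the stationary solutions form a sphere, which the convergence statement of \cite{MR} excludes.

\subsection{The picture in finite dimension}

Let $x_*$ be a local minimizer of $f\in\mathcal C^2(\R^n)$. The Polyak--\L ojasiewicz inequality $2\lambda(f-f(x_*))\le|\na f|^2$ holds near $x_*$ if and only if the nearby critical points form a manifold of dimension $\dim\ker\na^2f(x_*)$. This is the Morse--Bott condition, see \cite{Feehan,RB}. In that case the best local constant and the best exponential rate of $\dot x=-\na f(x)$ are both the smallest positive eigenvalue of $\na^2f(x_*)$. If $f$ is analytic, the weaker inequality $|f-f(x_*)|^\theta\le C|\na f|$ holds near any critical point for some $\theta<1$ \cite{Loja}. Then bounded trajectories converge, and the stable points are the local minimizers \cite{AK}.

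\subsection{What changes in the Wasserstein space}

The free energy is not even finite on a $\cW_2$ ball, so it has no Taylor expansion there. We deal with this in two steps.

\begin{enumerate}
\item We replace $\rho$ by its local equilibrium $\Gamma(\rho)$, which changes $\cF$ by $O(\cD(\rho))$. The measure $\Gamma(\rho)$ is proportional to $e^{-u}\rho_*$ with $u$ small in Lipschitz norm. As a function of $u$ the free energy is smooth, and for pair interactions it is analytic even if $V$ and $W$ are not. A Lyapunov--Schmidt reduction, as in Simon's work \cite{Simon}, then leads to a function of finitely many variables.
\item The optimal constants require more, because a small $\cW_2$ ball contains two kinds of perturbations. The density may change slightly in the bulk, and this is governed by the linearized equation. Or a very small mass may be sent very far away. That mass hardly affects the mean field, and comes back at a speed fixed by the confinement. We show that the two mechanisms decouple and that there is no third one.
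\end{enumerate}

\subsection{Contributions, related works and organization}

Our results are the following.
\begin{itemize}
\item \eqref{NLLSI}, local exponential convergence and the Morse--Bott condition are equivalent. The optimal constant in \eqref{NLLSI} is $\min(\lambda_*,\lambda_\infty)$ and the optimal rate is $\min(\lambda_*,\omega_\infty)$. Here $\lambda_*$ is the spectral gap, $\lambda_\infty$ is the best constant in a defective LSI for $e^{-V}$, and $\omega_\infty$ is the rate at which $\dot x=-\na V(x)$ returns from infinity. If $\lambda_*<\omega_\infty$, the rate given by the gap at the limit point is attained (Theorem~\ref{thm:main}).
\item For a class of energies containing the pair interactions, no non-degeneracy is needed. A \L ojasiewicz inequality holds on a $\cW_2$ ball around each stationary solution, stability is equivalent to local minimality, and bounded solutions converge (Theorem~\ref{thm:analytic}).
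\item The stability criteria and the convergence of bounded solutions also hold for the Vlasov--Fokker--Planck equation (Theorem~\ref{thm:VFP}).
\end{itemize}

Exponential convergence under a linear stability condition goes back to Tamura \cite{Tamura}. Criteria that do not need a gradient structure are due to Cormier \cite{Cormier} and Zhang \cite{Zhang}, and a circle of equilibria is treated for the Kuramoto model in \cite{GPP}. Wang and Chizat \cite{WC} prove convergence on $\chi^2$ balls under a positivity condition on the second variation, at a rate given by the Poincar\'e constant of $\rho_*$, which is sharp for linear energies. Example~\ref{ex:gauss} shows that on $\cW_2$ balls the spectral gap need not be the rate. The equivalence between \eqref{NLLSI} and positivity of the Hessian was obtained by Monmarch\'e \cite[Proposition 22]{Mtoy} for toy models in which the interaction depends only on the mean and the confinement is quadratic. The same work finds the sharp algebraic rate for the critical double well, and \cite{MLSI} relates global inequalities to coarse-grained ones.

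Choi, Jeong and Seo \cite{CJS} prove a \L ojasiewicz inequality and the convergence of bounded solutions on the torus. They work in $W^{1,p}$ neighborhoods and with analytic potentials, and they ask whether non-analytic potentials can produce non-convergent trajectories. Theorem~\ref{thm:analytic} shows that this cannot happen in our setting. On the other hand, \cite{CJS} allows Coulomb singularities, which we do not. The idea that only the dependence on the density has to be analytic is familiar from non-local phase-field models \cite{FIP}.

Unlike those of \cite{MR}, our radii and prefactors are not explicit. We also do not determine the optimal rate in the kinetic case.

Section~\ref{sec:settings} contains the assumptions and the main statements. Section~\ref{sec:conv} derives convergence from a \L ojasiewicz inequality. Section~\ref{sec:red} performs the reduction and proves Theorem~\ref{thm:analytic}, and Section~\ref{sec:opt} proves Theorem~\ref{thm:main}. Examples are given in Section~\ref{sec:examples}, and the kinetic equation is treated in Section~\ref{sec:VFP}.

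\section{Settings and results}\label{sec:settings}

\subsection{Assumptions and notations}

A dilation of space, which leaves time unchanged, reduces the problem to $\sigma=1$. We write $\cH(\nu|\mu)=\int\ln\frac{\dd\nu}{\dd\mu}\dd\nu$ and $\cI(\nu|\mu)=\int|\na\ln\frac{\dd\nu}{\dd\mu}|^2\dd\nu$. On the space $\cP_2$ of probability measures on $\R^d$ with a finite second moment, we consider
\[
\cF(\rho)=\cH(\rho|\gamma)+\cU(\rho),\qquad\gamma=e^{-V}.
\]
For $\rho,\nu\in\cP_2$ we set $\nu_s=(1-s)\nu+s\rho$.

\begin{assu}[first order]\label{as:1}
The potential $V$ is $\mathcal C^2$, and $\gamma$ is a probability density satisfying a LSI: $\cH(\cdot|\gamma)\le C\,\cI(\cdot|\gamma)$. The functional $\cU:\cP_2\to\R$ has a linear derivative $U_\rho\in\mathcal C^2(\R^d)$ with bounded gradient, that is, $\cU(\rho)-\cU(\nu)=\int_0^1\int U_{\nu_s}\dd(\rho-\nu)\dd s$. For some $L>0$ and all $\rho,\nu\in\cP_2$,
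\[
\|\na U_\rho-\na U_\nu\|_\infty\le L\,\cW_2(\rho,\nu),\qquad\na^2V\ge-L,\qquad\na^2(V+U_\rho)\ge-L.
\]
\end{assu}

These conditions are among those of \cite[Theorem 8]{MR}, with $V$ the linear derivative of the energy at $\rho_*$. The equation under study is
\begin{equation}\label{eq:MV}
\partial_t\rho_t=\Delta\rho_t+\na\cdot\big(\rho_t\na(V+U_{\rho_t})\big).
\end{equation}
The local equilibrium, the dissipation and the set of stationary solutions are
\[
\Gamma(\rho)\propto e^{-V-U_\rho},\qquad\cD(\rho)=\cI(\rho|\Gamma(\rho)),\qquad\cK=\{\rho\in\cP_2:\Gamma(\rho)=\rho\}.
\]
As in \cite[Assumption 4]{MR}, we take the standard well-posedness theory for granted (see \cite{Wang} and \cite[Chapter 11]{AGS}). For each $\rho_0\in\cP_2$ there is a unique $\cW_2$-continuous solution. It is the law of $\dd X_t=-\na(V+U_{\rho_t})(X_t)\dd t+\sqrt2\,\dd B_t$, its free energy is finite for $t>0$, and for $s\le t$,
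\begin{equation}\label{eq:flow}
\cF(\rho_s)=\cF(\rho_t)+\int_s^t\cD(\rho_r)\dd r,\qquad\cW_2(\rho_s,\rho_t)\le\int_s^t\sqrt{\cD(\rho_r)}\,\dd r.
\end{equation}

\begin{assu}[second order]\label{as:2}
There are symmetric kernels $W_\rho\in\mathcal C^2(\R^d\times\R^d)$, vanishing when $x=0$ or $y=0$, such that, up to an additive constant,
\[
U_\rho-U_\nu=\int_0^1\!\!\int W_{\nu_s}(\cdot,y)(\rho-\nu)(\dd y)\dd s.
\]
Moreover $\|\na_x\na_yW_\rho\|_\infty\le L$, and $\rho\mapsto\na_x\na_yW_\rho$ is Lipschitz on bounded sets, from $\cW_2$ to the uniform norm.
\end{assu}

Let $\mu\in\cK$. We denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\mu)$. Let $L^2_\mu$ be the subspace of centered functions, and $H^1_\mu=\{a\in L^2_\mu:\|\na a\|<\infty\}$. Centered functions of $\mathcal C_c^\infty$ are dense in $H^1_\mu$. Let $\X$ be the Banach space of centered $\mathcal C^1$ functions with bounded gradient, normed by $\|u\|_\X=\|\na u\|_\infty$. For $u\in\X$, let
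\[
\mu_u\propto e^{-u}\mu,\qquad\Psi(u)=u-(U_{\mu_u}-U_\mu)\in\X,
\]
where the additive constant is chosen so that $\Psi(u)$ is centered.

\begin{assu}[analyticity in the measure]\label{as:3}
For each $\mu\in\cK$, the map $\Psi$ is real analytic near $0$ in $\X$.
\end{assu}

\begin{Example}[pair interactions]\label{ex:pair}
Let $\cU(\rho)=\frac12\int W\dd\rho^{\otimes2}$, where $W\in\mathcal C^2$ is symmetric with bounded second derivatives. After moving $W(\cdot,0)$ into $V$, we may assume that $W$ vanishes on the axes. If the resulting $V$ is as in Assumption~\ref{as:1}, then \emph{all three assumptions hold}. Indeed $W_\rho=W$. Since $\mu$ has Gaussian tails, the exponential series shows that $u\mapsto\mu_u$ is analytic with values in the measures normed by $\int(1+|x|)\dd|\cdot|$. Finally, $U_\rho$ is a bounded linear function of $\rho$ for this norm.
\end{Example}

\subsection{The spectral gap and two constants at infinity}

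Under Assumption~\ref{as:2}, for $\mu\in\cK$ and $a\in L^2_\mu$, let $\sW a$ be the function $\int W_\mu(\cdot,y)a(y)\mu(\dd y)$ minus its mean. Since $|W_\mu(x,y)|\le L|x||y|$ and $|\na_xW_\mu(x,y)|\le L|y|$, the operator $\sW$ is self-adjoint and compact on $L^2_\mu$, and bounded from $L^2_\mu$ to $\X$. Set
\[
A=\mathrm{Id}+\sW,\qquad Q(a)=\la a,Aa\ra,\qquad N=\ker A.
\]
Thus $N$ is a finite-dimensional subspace of $\X$. In the variable $a=\rho/\mu-1$, the form $Q$ is the second variation of $\cF$, and the linearization of \eqref{eq:MV} is $\partial_ta=(\Delta+\na\ln\mu\cdot\na)Aa$. We define
\[
\lambda_*(\mu)=\inf\Big\{\frac{\|\na Aa\|^2}{Q(a)}:\ a\in H^1_\mu,\ Q(a)>0\Big\}.
\]
When $Q\ge0$, this is the smallest non-zero decay rate of the linearized equation (Lemma~\ref{lem:eig}).

We call $\mu$ a \emph{Morse--Bott minimizer} if $Q\ge0$ and some neighborhood of $\mu$ in $\cK$ is homeomorphic to $\R^{\dim N}$. When $N=\{0\}$, the second condition follows from Proposition~\ref{prop:red} below.

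The next two constants depend only on $V$. The first is
\[
\lambda_\infty=\sup\{\lambda:\ \exists C,\ \forall\nu,\ 2\lambda\cH(\nu|\gamma)\le\cI(\nu|\gamma)+C\}\in(0,\infty].
\]
For the second, let $\phi_t$ be the flow of $\dot x=-\na V(x)$, and set
\[
b(t)=\limsup_{|x|\to\infty}\frac{|\phi_t(x)|}{|x|},\qquad\omega_\infty=\sup\{\omega:\ b(t)=O(e^{-\omega t})\text{ as }t\to\infty\}.
\]
Both are infinite if $\na^2V\to+\infty$ at infinity (see Section~\ref{sec:examples}).

\subsection{Main results}

We write $\cF_*=\cF(\rho_*)$, and $\cW_2(\rho,\cK)$ for the distance from $\rho$ to $\cK$.

\begin{thm}\label{thm:main}
Under Assumptions~\ref{as:1} and \ref{as:2}, for $\rho_*\in\cK$, the following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{NLLSI} holds for some $\lambda,\delta>0$.
\item[(ii)] There are $\omega,\delta,C>0$ such that every solution with $\rho_0\in\cB(\rho_*,\delta)$ converges to some $\rho_\infty\in\cK$, and
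\begin{equation}\label{EXP}
\forall t\ge0,\qquad\cW_2(\rho_t,\rho_\infty)\le Ce^{-\omega t}\,\cW_2(\rho_0,\cK).\tag{\textbf{Exp}}
\end{equation}
\item[(iii)] $\rho_*$ is a Morse--Bott minimizer.
\end{enumerate}
When these conditions hold:
\begin{enumerate}
\item[(a)] The supremum of the admissible $\lambda$ in (i) is $\min(\lambda_*(\rho_*),\lambda_\infty)$.
\item[(b)] The supremum of the admissible $\omega$ in (ii) is $\min(\lambda_*(\rho_*),\omega_\infty)$. It is unchanged if $\cW_2(\rho_0,\cK)$ is replaced by $\cW_2(\rho_0,\rho_*)$.
\item[(c)] For every $\omega\in(0,\omega_\infty)$ there are $\delta,C>0$ such that, for $\rho_0\in\cB(\rho_*,\delta)$ and $t\ge0$,
\[
\cW_2(\rho_t,\rho_\infty)\le Ce^{-\min(\lambda_*(\rho_\infty),\,\omega)\,t}\,\cW_2(\rho_0,\cK).
\]
For $t\ge1$, the square of the right-hand side also bounds $\cH(\rho_t|\rho_\infty)$ and $\cF(\rho_t)-\cF_*$.
\end{enumerate}
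\end{thm}

\begin{thm}\label{thm:analytic}
Under Assumptions~\ref{as:1}, \ref{as:2} and \ref{as:3}, the following holds.
\begin{enumerate}
\item For every $\rho_*\in\cK$ there are $\theta\in[\frac12,1)$ and $\delta,C>0$ such that
\begin{equation}\label{LOJ}
\forall\rho\in\cB(\rho_*,\delta),\qquad|\cF(\rho)-\cF_*|\le C\big(\cD(\rho)+\cD(\rho)^{\frac1{2\theta}}\big).\tag{\textbf{Loj}}
\end{equation}
\item A stationary solution is Lyapunov stable for $\cW_2$ if and only if it is a local minimizer of $\cF$.
\item Every solution that is bounded in $\cP_2$ converges to some $\rho_\infty\in\cK$. If $\theta$ is the exponent at $\rho_\infty$, then $\cW_2(\rho_t,\rho_\infty)=O(t^{-\frac{1-\theta}{2\theta-1}})$ when $\theta>\frac12$, and the convergence is exponential when $\theta=\frac12$.
\end{enumerate}
\end{thm}

If $V(x)/|x|^2\to\infty$, all solutions are bounded. Indeed, the entropy inequality and the bound $|\cU(\rho)|\le C(1+\int|x|^2\dd\rho)$ show that the sublevel sets of $\cF$ are then bounded.

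\section{Convergence under a \L ojasiewicz inequality}\label{sec:conv}

This section uses only Assumption~\ref{as:1}. Throughout the paper, constants are uniform when the measures involved range over a bounded subset of $\cP_2$. Subscripts indicate any further dependence.

\subsection{Auxiliary results}

The stability of the LSI under Lipschitz perturbations is due to Aida and Shigekawa \cite{AS}. We need a uniform version of it.

\begin{lem}\label{lem:tilt}
Let $\mu\propto e^{-u}\gamma$ with $\|\na u\|_\infty\le r$. The value of $\lambda_\infty$ does not change if $\gamma$ is replaced by $\mu$. With constants that are uniform in $u$ for fixed $r$, and for $0<\lambda<\lambda_\infty$,
\begin{gather}
2\lambda\cH(\nu|\mu)\le\cI(\nu|\mu)+C_\lambda,\label{eq:def}\\
\int|x|^2w^2\dd\mu\le C\int(w^2+|\na w|^2)\dd\mu,\label{eq:weight}\\
\cW_2^2(\nu,\mu)\le C\,\cH(\nu|\mu)\le C'\,\cI(\nu|\mu).\label{eq:T2}
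\end{gather}
\end{lem}

\begin{proof}
By the Herbst argument, $\int e^{c|x|^2}\dd\gamma<\infty$ for some $c>0$. The same then holds for $\mu$, uniformly. The entropy inequality gives
\[
|\cH(\nu|\mu)-\cH(\nu|\gamma)|\le C\Big(1+\int|x|\dd\nu\Big)\le C\big(1+\sqrt{\cH(\nu|\gamma)}\big),
\]
while $|\sqrt{\cI(\nu|\mu)}-\sqrt{\cI(\nu|\gamma)}|\le r$. This proves the first claim and \eqref{eq:def}. The entropy inequality and \eqref{eq:def}, applied to $\nu\propto w^2\mu$, give \eqref{eq:weight}. Combining \eqref{eq:weight} with the Poincar\'e inequality on a large ball yields a uniform Poincar\'e inequality for $\mu$. By Rothaus' lemma \cite[Section 5.1]{BGL}, this upgrades \eqref{eq:def} to a LSI. The LSI implies the transport inequality \cite{OV}.
\end{proof}

In particular, $\cW_2(\mu_u,\mu_{u'})\le C\|\na(u-u')\|_\infty$, so $\Gamma$ is Lipschitz on bounded sets and $\cK$ is closed. By the Arzel\`a--Ascoli theorem and dominated convergence, $\Gamma$ maps bounded sets to relatively compact sets.

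Let $R(\rho,\nu)=\cU(\rho)-\cU(\nu)-\int U_\nu\dd(\rho-\nu)$. Since $\cW_2(\nu_s,\nu)\le\cW_2(\rho,\nu)$, we have $|R(\rho,\nu)|\le L\cW_2^2(\rho,\nu)$. When $\cF(\nu)<\infty$,
\begin{equation}\label{eq:id}
\cF(\rho)-\cF(\nu)=\cH(\rho|\Gamma(\nu))-\cH(\nu|\Gamma(\nu))+R(\rho,\nu).
\end{equation}
For $\mu\in\cK$ we therefore have
\begin{equation}\label{eq:comp}
|\cF(\rho)-\cF(\mu)-\cH(\rho|\mu)|\le L\cW_2^2(\rho,\mu),\qquad\big|\sqrt{\cD(\rho)}-\sqrt{\cI(\rho|\mu)}\big|\le L\cW_2(\rho,\mu),
\end{equation}
whenever these quantities are finite.

\begin{lem}\label{lem:dyn}
\begin{enumerate}
\item For every solution and every $\nu\in\cP_2$,
\[
\cW_2(\rho_t,\Gamma(\nu))\le e^{2Lt}\big(\cW_2(\rho_0,\Gamma(\nu))+\cW_2(\nu,\Gamma(\nu))\big).
\]
\item Let $\mu\in\cK$, and let $\dd X_t=(-\na(V+U_\mu)+\beta_t)(X_t)\dd t+\sqrt2\,\dd B_t$, where $|\beta|\le r$. Then
\[
\cH(\mathrm{Law}(X_1)|\mu)\le C\big(\cW_2^2(\mathrm{Law}(X_0),\mu)+r^2\big),\qquad\mathbb E_x|X_t-\phi_t(x)|^2\le C_{t,r}.
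\]
\end{enumerate}
\end{lem}

\begin{proof}
For the first item, couple the non-linear process synchronously with a stationary diffusion of drift $-\na(V+U_\nu)$. Their $L^2$ distance $y$ satisfies $y'\le Ly+L\big(y+\cW_2(\nu,\Gamma(\nu))\big)$.

For the entropy bound we use the coupling of \cite{ATW,Wang}. Let $Y_0\sim\mu$ be optimally coupled with $X_0$. Drive $Y$ by the same Brownian motion, with drift
\[
-\na(V+U_\mu)(Y_t)+\beta_t(X_t)+e^L|X_0-Y_0|\frac{X_t-Y_t}{|X_t-Y_t|},
\]
until it meets $X$, and set $Y=X$ afterwards. Then $e^{-Lt}|X_t-Y_t|\le(1-t)|X_0-Y_0|$ on $[0,1]$, so $X_1=Y_1$. By Girsanov's theorem, the entropy of the law of $Y$ with respect to the stationary diffusion is at most $\frac14\mathbb E(r+e^L|X_0-Y_0|)^2$.

The last bound follows from It\^o's formula for $|X_t-\phi_t(x)|^2$, since $\na^2V\ge-L$ and the remaining drift is bounded.
\end{proof}

We apply the first item with $\nu=\mu\in\cK$ and with $\nu=\rho_0$. Together with \eqref{eq:flow}, \eqref{eq:T2}, \eqref{eq:comp} and the second item, this gives three properties, in which $C_s$ is locally bounded in $s$.
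\begin{itemize}
\item[(P1)] For $\mu\in\cK$, we have $\cW_2(\rho_{t+s},\mu)\le C_s\cW_2(\rho_t,\mu)$ and
\[
\cH(\rho_{t+1}|\mu)+|\cF(\rho_{t+1})-\cF(\mu)|\le C\cW_2^2(\rho_t,\mu).
\]
\item[(P2)] $\cW_2(\rho_{t+s},\rho_t)\le C_s\sqrt{\cD(\rho_t)}$.
\item[(P3)] $\cF(\rho_t)$ is non-increasing. For each integer $n\ge1$ there is $s_n\in[n,n+1]$ such that $\cD(\rho_{s_n})\le C(\cF(\rho_n)-\cF(\rho_{n+1}))$.
\end{itemize}

\subsection{Convergence}

The next proof is a discrete-time \L ojasiewicz argument, in the style of \cite{AB}. It uses the dynamics only through (P1)--(P3). Controlling the free energy at time $1$ by the initial distance is an idea from \cite{MR}.

\begin{prop}\label{prop:conv}
Assume \eqref{LOJ} on $\cB(\rho_*,\delta)$, with $\rho_*\in\cK$ and $\theta\in[\frac12,1)$. Consider a solution such that $\cF(\rho_t)\ge\cF_*$ whenever $\rho_t\in\cB(\rho_*,\delta)$. If $\e=\cW_2(\rho_0,\rho_*)$ is small enough, then $\sup_t\cW_2(\rho_t,\rho_*)\le C\e^{2-2\theta}$, and $\rho_t$ converges to some $\rho_\infty\in\cK$ with $\cF(\rho_\infty)=\cF_*$. If $\theta>\frac12$, then $\cW_2(\rho_t,\rho_\infty)\le Ct^{-\frac{1-\theta}{2\theta-1}}$. If $\theta=\frac12$, then \eqref{EXP} holds for some $\omega>0$.
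\end{prop}

\begin{proof}
Let $r_k=\cF(\rho_k)-\cF_*$. By (P1), $\cW_2(\rho_t,\rho_*)\le C\e$ on $[0,2]$, and $r_1\le C\e^2\le1$. Suppose that the solution stays in $\cB(\rho_*,\delta)$ up to time $n+1$, and let $1\le k\le n$. By (P3) and \eqref{LOJ} at $\rho_{s_k}$,
\begin{equation}\label{eq:rec}
r_{k+1}^{2\theta}\le C(r_k-r_{k+1}).
\end{equation}
We claim that $\sqrt{r_k-r_{k+1}}\le C(r_k^{1-\theta}-r_{k+1}^{1-\theta})$. If $r_{k+1}\ge r_k/2$, this follows from \eqref{eq:rec} and $r_k^{1-\theta}-r_{k+1}^{1-\theta}\ge(1-\theta)r_k^{-\theta}(r_k-r_{k+1})$. Otherwise it follows from $\sqrt{r_k}\le r_k^{1-\theta}$.

By (P2) at time $s_k$, the set $\{\rho_t:t\in[k+1,k+2]\}$ thus has diameter at most $C(r_k^{1-\theta}-r_{k+1}^{1-\theta})$. Summing over $k$, we get $\cW_2(\rho_t,\rho_*)\le C\e+Cr_1^{1-\theta}\le C\e^{2-2\theta}$ up to time $n+2$. For small $\e$, induction shows that the solution never leaves the ball. It is Cauchy, and its limit satisfies $\cW_2(\rho_t,\rho_\infty)\le Cr_k^{1-\theta}$ for $t\ge k+1$. Since $\cD(\rho_{s_k})\to0$, \eqref{eq:T2} gives $\rho_\infty\in\cK$. Then \eqref{LOJ} gives $\cF(\rho_\infty)=\cF_*$.

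If $\theta>\frac12$, the same two cases give $r_{k+1}^{1-2\theta}-r_k^{1-2\theta}\ge c>0$ as long as $r_{k+1}>0$. Hence $r_k\le Ck^{-1/(2\theta-1)}$. If $\theta=\frac12$, \eqref{eq:rec} gives $r_k\le Ce^{-2\omega k}r_1$. In this case, pick $\mu\in\cK$ with $\cW_2(\rho_0,\mu)\le2\cW_2(\rho_0,\cK)$. Then $\cF(\mu)=\cF_*$ by \eqref{LOJ}. So (P1) bounds $\sqrt{r_1}$ and $\sup_{t\le2}\cW_2(\rho_t,\mu)$ by $C\cW_2(\rho_0,\cK)$, which proves \eqref{EXP}.
\end{proof}

\begin{rem}\label{rem:MR}
Under \eqref{NLLSI}, solutions starting close to $\rho_*$ therefore remain in the ball. As in \cite[Lemma 4]{MR}, $r_t=\cF(\rho_t)-\cF_*$ then satisfies $r'\le-2\lambda r$ and $(\sqrt r)'\le-\sqrt{\lambda\cD/2}$. By \eqref{eq:flow},
\begin{equation}\label{eq:Tal}
r_t\le e^{-2\lambda(t-s)}r_s\quad(s\le t),\qquad\cW_2^2(\rho_t,\rho_\infty)\le\tfrac2\lambda r_t.
\end{equation}
So the conclusions of \cite[Theorem 8]{MR} hold under Assumption~\ref{as:1} and \eqref{NLLSI} alone, with $\rho_\infty$ in place of $\rho_*$. The isolation of $\rho_*$, the curvature condition and the globally uniform LSI assumed there can be dropped.
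\end{rem}

\section{Reduction to finite dimension}\label{sec:red}

Assumptions~\ref{as:1} and \ref{as:2} are now in force. In this section $\mu=\rho_*\in\cK$.

\subsection{The reduced free energy}

\begin{prop}\label{prop:red}
On a neighborhood of $0$ in $N$ there are $\mathcal C^1$ maps $z\mapsto u(z)\in\X$ and $z\mapsto\zeta(z)\in N$, with $u(0)=0$, $\zeta(0)=0$ and $D\zeta(0)=0$, such that $\mu^z=\mu_{u(z)}$ and $G(z)=\cF(\mu^z)$ have the following properties.
\begin{enumerate}
\item $G$ is $\mathcal C^1$, and $|\na G(z)|$, $|\zeta(z)|$ and $\sqrt{\cD(\mu^z)}$ are comparable up to constant factors.
\item For every $\rho$ close enough to $\rho_*$, there is $z$ with $|z|\le C\cW_2(\rho,\rho_*)$ and
\[
|\cF(\rho)-G(z)|+|\zeta(z)|^2+\cW_2^2(\rho,\mu^z)\le C\,\cD(\rho).
\]
\item $|z-z'|\le C\big(\cW_2(\mu^z,\mu^{z'})+|\zeta(z)|+|\zeta(z')|\big)$.
\end{enumerate}
Under Assumption~\ref{as:3}, $G$ is analytic.
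\end{prop}

\begin{proof}
As seen in Example~\ref{ex:pair}, $u\mapsto\mu_u$ is analytic for the norm $\int(1+|x|)\dd|\cdot|$. Its differential is $w\mapsto-(w-\mu_u(w))\mu_u$. By Assumption~\ref{as:2}, $\Psi$ is therefore $\mathcal C^1$, with $\Psi(0)=0$ and $D\Psi(0)=A$. Note that $\ln(\mu_u/\Gamma(\mu_u))=-\Psi(u)$ up to a constant. Hence \eqref{eq:id} gives, for $u,u'$ near $0$,
\begin{align}
\cF(\mu_{u'})-\cF(\mu_u)&=\cH(\mu_{u'}|\mu_u)-\int\Psi(u)\dd(\mu_{u'}-\mu_u)+R(\mu_{u'},\mu_u)\notag\\
&=\mathrm{Cov}_{\mu_u}(\Psi(u),u'-u)+O(\|u'-u\|_\X^2).\label{eq:df}
\end{align}

Let $\Pi$ be the orthogonal projection onto $N$. The operator $A+\Pi$ is invertible on $L^2_\mu$ by the Fredholm alternative. Its inverse equals $\mathrm{Id}-(\sW+\Pi)(A+\Pi)^{-1}$, so it is bounded on $\X$. Thus $\Xi=\Psi+\Pi$ is a $\mathcal C^1$ diffeomorphism near $0$ in $\X$. For small $z\in N$, set
\[
u(z)=\Xi^{-1}(z),\qquad\zeta(z)=\Psi(u(z))=z-\Pi u(z)\in N.
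\]
Then $Du(0)$ is the identity on $N$, and $D\zeta(0)=0$. By \eqref{eq:df},
\[
DG(z)w=\mathrm{Cov}_{\mu^z}(\zeta(z),Du(z)w).
\]
The bilinear form $(\zeta,w)\mapsto\mathrm{Cov}_{\mu^z}(\zeta,Du(z)w)$ on $N$ depends continuously on $z$, and is the scalar product at $z=0$. Since $\cD(\mu^z)=\int|\na\zeta(z)|^2\dd\mu^z$, item 1 follows. Under Assumption~\ref{as:3}, the maps $u$, $\zeta$ and $DG$ are analytic.

For item 2, let $u=U_\rho-U_\mu$, centered, and $z=\Pi u$. Then $\|u\|_\X\le L\cW_2(\rho,\mu)$ and $\Gamma(\rho)=\mu_u$. By \eqref{eq:T2},
\[
\|\Psi(u)\|_\X=\|\na U_\rho-\na U_{\Gamma(\rho)}\|_\infty\le L\cW_2(\rho,\Gamma(\rho))\le C\sqrt{\cD(\rho)}.
\]
Since $\Xi(u)-\Xi(u(z))=\Psi(u)$, the same bound holds for $\|u-u(z)\|_\X$. It therefore holds for $|\zeta(z)|$ and for $\cW_2(\rho,\mu^z)$. By \eqref{eq:df}, $|\cF(\mu_u)-G(z)|\le C\cD(\rho)$. By \eqref{eq:id},
\[
|\cF(\rho)-\cF(\Gamma(\rho))|\le\cH(\rho|\Gamma(\rho))+L\cW_2^2(\rho,\Gamma(\rho))\le C\cD(\rho).
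\]

Item 3 follows from $z=\Xi(u(z))$ and $u(z)=\zeta(z)+U_{\mu^z}-U_\mu$, up to a constant.
\end{proof}

Thus $z\mapsto\mu^z$ is a homeomorphism from a neighborhood of $0$ in $\{\zeta=0\}$ onto a neighborhood of $\rho_*$ in $\cK$. By invariance of domain,
\begin{equation}\label{eq:MB}
\rho_*\text{ is a Morse--Bott minimizer}\iff Q\ge0\text{ and }\zeta=0\text{ near }0.
\end{equation}
Items 1 and 2 also show that, for $\theta\in[\frac12,1)$, \eqref{LOJ} holds on some ball if and only if $|G-G(0)|^\theta\le C|\na G|$ near $0$. So nothing is lost in the exponent.

\subsection{Proof of Theorem~\ref{thm:analytic}}

Item 1 follows from the last observation and the \L ojasiewicz inequality \cite{Loja} for the analytic function $G$.

Local minimizers are stable by Proposition~\ref{prop:conv}. If $\rho_*$ is not a local minimizer, there are $\rho_0$ arbitrarily close to $\rho_*$ with $\cF(\rho_0)<\cF_*$. Suppose that such a solution stayed in $\cB(\rho_*,\delta)$. By \eqref{LOJ}, $\cD(\rho_t)$ would be bounded away from $0$, and (P3) would give $\cF(\rho_t)\to-\infty$. But $\cF\ge\cU$ is bounded below on bounded sets. This proves item 2.

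Along a bounded solution $\cF$ is bounded below, so $\cD(\rho_{s_n})\to0$ and $\cW_2(\rho_{s_n},\Gamma(\rho_{s_n}))\to0$. The sequence $\Gamma(\rho_{s_n})$ is relatively compact. Hence a subsequence of $\rho_{s_n}$ converges to some $\mu\in\cK$. By (P1), $\cF(\rho_t)$ decreases to $\cF(\mu)$. Proposition~\ref{prop:conv}, applied from a large time $s_n$, proves item 3.\qed

\section{Characterization and optimal rates}\label{sec:opt}

\subsection{Expansions near a stationary solution}

For $g\ge-1$ and $h=(1+g)^2$, let $\chi(g)=h\ln h-h+1-2g^2$. Considering $|g|\le1$ and $g\ge1$ separately, we see that
\begin{equation}\label{eq:chi}
|\chi(g)-g^2\ln_+g^2|\le C\min(|g|^3,g^2).
\end{equation}

\begin{lem}\label{lem:exp}
Let $\mu\in\cK$ and $\rho=(1+g)^2\mu$ with $g\ge-1$. Assume that $\e^2:=\cI(\rho|\mu)\le1$. Let $a=2(g-\mu(g))$, so that $\|\na a\|=\e$. Then
\[
\cF(\rho)-\cF(\mu)=\tfrac12Q(a)+\int\chi(g)\dd\mu+O(\e^3),\qquad\cD(\rho)=\|\na Aa\|^2+O(\e^3).
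\]
Moreover, for $\psi\in\mathcal C_c^\infty$,
\[
\int\psi\,\dd(\rho-\mu)=\la\psi,a\ra+O_\psi(\e^2),\qquad\int\na\psi\cdot\na\ln\frac\rho{\Gamma(\rho)}\,\dd\rho=\la\na\psi,\na Aa\ra+O_\psi(\e^2).
\]
\end{lem}

\begin{proof}
We have $\|g\|^2\le\cH(\rho|\mu)\le C\e^2$ and $\cW_2(\rho,\mu)\le C\e$. Since $2\mu(g)=-\|g\|^2$, we can write $\rho-\mu=(a+e)\mu$ with $e=g^2-\|g\|^2$. By \eqref{eq:weight}, $\int(1+|x|)|e|\dd\mu\le C\e^2$. This gives the third formula.

By Assumption~\ref{as:2}, with $\mu_s=(1-s)\mu+s\rho$,
\[
\|\na(U_{\mu_s}-U_\mu-s\,\sW a)\|_\infty\le C\e^2,\qquad\|\na\sW a\|_\infty\le C\e.
\]
Hence $R(\rho,\mu)=\frac12\la a,\sW a\ra+O(\e^3)$. Also $\cH(\rho|\mu)=2\|g\|^2+\int\chi(g)\dd\mu$, and $2\|g\|^2=\frac12\|a\|^2+O(\e^4)$. The first formula now follows from \eqref{eq:id}. The two remaining formulas follow from
\[
(1+g)\na\ln\frac\rho{\Gamma(\rho)}=\na a+(1+g)\na(U_\rho-U_\mu)=\na Aa+O(\e^2)\quad\text{in }L^2(\mu).\qedhere
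\]
\end{proof}

In particular, for a centered $w\in\mathcal C_c^\infty$ and $\rho^\e\propto(1+\e w)^2\mu$, as $\e\to0$,
\begin{equation}\label{eq:test}
\cF(\rho^\e)-\cF(\mu)=2\e^2Q(w)+O(\e^3),\qquad\cD(\rho^\e)=4\e^2\|\na Aw\|^2+O(\e^3).
\end{equation}
By density, $Q\ge0$ at any local minimizer, and \eqref{NLLSI} forces $\lambda\le\lambda_*(\rho_*)$.

In the next lemma, an index $n$ refers to the objects associated with $\mu_n$.

\begin{lem}\label{lem:cpt}
Let $\mu_n\to\mu$ in $\cK$, and let $a_n\in H^1_{\mu_n}$ with $\|\na a_n\|_n$ bounded. Along a subsequence, there is $a\in H^1_\mu$ such that $\sqrt{\mu_n}\,a_n\to\sqrt\mu\,a$ strongly and $\sqrt{\mu_n}\,\na a_n\to\sqrt\mu\,\na a$ weakly in $L^2(\dd x)$, and $\na\sW_na_n\to\na\sW a$ uniformly. Consequently,
\[
Q_n(a_n)\to Q(a),\qquad\|\na A_na_n\|_n^2-\|\na a_n\|_n^2\to\|\na Aa\|^2-\|\na a\|^2.
\]
\end{lem}

\begin{proof}
The ratio $\mu_n/\mu$ tends to $1$ locally uniformly. The Poincar\'e inequality and \eqref{eq:weight} bound $\int(1+|x|^2)a_n^2\dd\mu_n$. Rellich's theorem then gives the first two convergences. They imply $\int(1+|y|)|a_n\mu_n-a\mu|\dd y\to0$. Since $|\na_x(W_{\mu_n}-W_\mu)(x,y)|\le o(1)|y|$, the third convergence follows. The last two are obtained by expanding the quadratic forms.
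\end{proof}

\begin{lem}\label{lem:eig}
If $Q\ge0$, then $\lambda_*(\mu)$ is the smallest $\lambda>0$ for which there is $a\in H^1_\mu\setminus\{0\}$ with
\begin{equation}\label{eq:eig}
\forall w\in H^1_\mu,\qquad\la\na Aa,\na w\ra=\lambda\la a,w\ra.
\end{equation}
\end{lem}

\begin{proof}
For such a pair, $Aa\ne0$, and the choice $w=Aa$ gives $\lambda\ge\lambda_*$. Conversely, $Q$ is coercive on $N^\perp$. So by Lemma~\ref{lem:cpt}, $\|\na Aa\|^2$ attains its infimum $\lambda_*$ on $\{a\in H^1_\mu\cap N^\perp:Q(a)=1\}$, at some $a'$. As $Aa'\ne0$, we have $\lambda_*>0$. Since $A$ maps $H^1_\mu$ onto $H^1_\mu\cap N^\perp$, the Euler--Lagrange equation says that $w\mapsto\la\na Aa',\na w\ra-\lambda_*\la a',w\ra$ vanishes on $H^1_\mu\cap N^\perp$. This form thus equals $\la n,\cdot\ra$ for some $n\in N$, and $a=a'+n/\lambda_*$ solves \eqref{eq:eig}.
\end{proof}

\subsection{The equivalence and the optimal log-Sobolev constant}\label{sec:equiv}

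We prove the equivalence in Theorem~\ref{thm:main}, together with (a). We write $\lambda_*=\lambda_*(\rho_*)$. The implication (i)$\Rightarrow$(ii) is contained in Proposition~\ref{prop:conv}.

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Choose $T$ such that $Ce^{-\omega T}\le\frac12$ in \eqref{EXP}. Then $\cW_2(\rho_0,\cK)\le\cW_2(\rho_0,\rho_T)+\frac12\cW_2(\rho_0,\cK)$. By (P2),
\begin{equation}\label{eq:EB}
\cW_2(\rho_0,\cK)\le C\sqrt{\cD(\rho_0)}\qquad\text{near }\rho_*.
\end{equation}
Apply this to $\rho_0=\mu^z$. By Proposition~\ref{prop:red}, there is $z'$ with $\zeta(z')=0$ and $|z-z'|\le C|\zeta(z)|$. Since $D\zeta$ is continuous and vanishes at $0$, we get $|\zeta(z)|=|\zeta(z)-\zeta(z')|\le\frac12|\zeta(z)|$ for small $z$. So $\zeta=0$ and $G$ is constant near $0$. Hence $\cF=\cF_*$ on $\cK$ near $\rho_*$. For $\rho_0$ close to $\rho_*$, (P1) and (P3) then give $\cF(\rho_0)\ge\cF(\rho_\infty)=\cF_*$. Therefore $Q\ge0$, and we conclude by \eqref{eq:MB}.
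\end{proof}

\begin{proof}[Proof that (iii) implies \eqref{NLLSI} for every $\lambda<\lambda_0:=\min(\lambda_*,\lambda_\infty)$]
By \eqref{eq:MB}, $G$ is constant near $0$, so $\cF=\cF_*$ on $\cK$ near $\rho_*$. Let $\rho_n\to\rho_*$ with $0<\cD(\rho_n)<\infty$. We first show that every limit point of $(\cF(\rho_n)-\cF_*)/\cD(\rho_n)$ lies in $[0,\frac1{2\lambda_0}]$. We pass to subsequences freely.

\emph{Step 1: large dissipation.} The HWI inequality \cite{OV} reads $\cH(\rho|\rho_*)\le\cW_2\sqrt{\cI(\rho|\rho_*)}+\frac L2\cW_2^2$, where $\cW_2=\cW_2(\rho,\rho_*)$. With \eqref{eq:comp}, it gives $|\cF(\rho)-\cF_*|\le\cW_2\sqrt{\cD(\rho)}+C\cW_2^2$. So the ratio tends to $0$ if $\cD(\rho_n)$ stays away from $0$.

\emph{Step 2: small dissipation.} Assume now that $\cD(\rho_n)\to0$. Proposition~\ref{prop:red} provides $\mu_n\in\cK$ with $\mu_n\to\rho_*$ and $\cW_2^2(\rho_n,\mu_n)\le C\cD(\rho_n)$. By \eqref{eq:T2} and \eqref{eq:comp}, $\e_n^2=\cI(\rho_n|\mu_n)$ is comparable to $\cD(\rho_n)$. Let $g_n$ and $a_n$ be as in Lemma~\ref{lem:exp}, and let $a$ be the limit of $a_n/\e_n$ given by Lemma~\ref{lem:cpt}.

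The function $f_n=2g_n/\e_n$ differs from $a_n/\e_n$ by a constant of order $\e_n$. So $\sqrt{\mu_n}f_n$ converges in $L^2(\dd x)$, and $\int\min(\e_n|f_n|^3,f_n^2)\dd\mu_n\to0$ by dominated convergence. Using \eqref{eq:chi}, we obtain
\[
\frac{\cF(\rho_n)-\cF_*}{\e_n^2}\to\tfrac12Q(a)+\xi,\qquad\frac{\cD(\rho_n)}{\e_n^2}\to\|\na Aa\|^2+\xi'>0,
\]
where
\[
\xi=\lim\frac14\int f_n^2\ln_+\frac{\e_n^2f_n^2}4\,\dd\mu_n\ge0,\qquad\xi'=1-\|\na a\|^2\ge0.
\]
Since $0\le\lambda_*Q(a)\le\|\na Aa\|^2$, it is enough to show that $2\lambda\xi\le\xi'$ for $0<\lambda<\lambda_\infty$.

Fix a large $M$, and let $c_n=(f_n-M)_+$. The integrand defining $\xi$ vanishes unless $f_n>2/\e_n$. On that set, $f_n\le(1+o(1))c_n$ and $\e_nf_n/2\le c_n$. Hence $\xi\le\limsup\frac14\int c_n^2\ln_+c_n^2\,\dd\mu_n$. For large $M$ and $n$ we have $\|c_n\|_n\le1$, and \eqref{eq:def} applied to $\nu\propto c_n^2\mu_n$ gives
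\[
\int c_n^2\ln_+c_n^2\,\dd\mu_n\le\frac{4\|\na c_n\|_n^2+C_\lambda\|c_n\|_n^2}{2\lambda}+\mu_n(c_n>0).
\]
By weak lower semicontinuity,
\[
\limsup_n\|\na c_n\|_n^2=1-\liminf_n\|\na\min(f_n,M)\|_n^2\le1-\|\na\min(a,M)\|^2,
\]
and the right-hand side tends to $\xi'$ as $M\to\infty$. The terms $\|c_n\|_n^2$ and $\mu_n(c_n>0)$ vanish as $n\to\infty$ and then $M\to\infty$. Thus $2\lambda\xi\le\xi'$.

\emph{Step 3: local minimality.} We have shown that, for $\lambda<\lambda_0$, on some ball $\cB(\rho_*,\delta)$,
\[
2\lambda(\cF-\cF_*)\le\cD\qquad\text{and}\qquad16L(\cF_*-\cF)\le\cD.
\]
Suppose that $\rho_0\in\cB(\rho_*,\delta/3)$ has $\cF(\rho_0)<\cF_*$, and let $r_t=\cF_*-\cF(\rho_t)>0$. While the solution is in $\cB(\rho_*,\delta)$, we have $r'=\cD\ge16Lr$ and $(\sqrt r)'\ge2\sqrt{L\cD}$. By \eqref{eq:flow} and \eqref{eq:comp},
\[
\cW_2(\rho_t,\rho_0)\le\tfrac12\sqrt{r_t/L}\le\tfrac12\cW_2(\rho_t,\rho_*).
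\]
So the solution stays in $\cB(\rho_*,2\delta/3)$ forever. Then $r_t$ grows exponentially while $r_t\le L\delta^2$, which is absurd. Hence $\cF\ge\cF_*$ near $\rho_*$.
\end{proof}

\begin{proof}[End of the proof of (a)]
Assume \eqref{NLLSI}. We already know that $\lambda\le\lambda_*$, and we show that $\lambda\le\lambda_\infty$. Let $\nu$ satisfy $H:=\cH(\nu|\rho_*)\ge1$ and $I:=\cI(\nu|\rho_*)<\infty$. Set $\rho=(1-m)\rho_*+m\nu$ with $m=c/H$. By \eqref{eq:T2},
\[
\cW_2^2(\rho,\rho_*)\le Cc,\qquad\cW_1^2(\rho,\rho_*)\le Cm^2H\le Cm.
\]
Fix $c\in(0,1]$ so small that $\rho\in\cB(\rho_*,\delta)$. The function $s\ln s$ is superadditive, so $\cH(\rho|\rho_*)\ge m(H+\ln m-1)$. By convexity, $\cI(\rho|\rho_*)\le mI$. Under Assumption~\ref{as:2}, $\|\na U_\rho-\na U_\nu\|_\infty\le L\cW_1(\rho,\nu)$, so \eqref{eq:comp} holds with $\cW_1$ in place of $\cW_2$. Dividing \eqref{NLLSI} by $m$, we get
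\[
2\lambda(H-\ln H-C)\le(\sqrt I+C)^2.
\]
This is a defective LSI for $\rho_*$ with any constant smaller than $\lambda$. By Lemma~\ref{lem:tilt}, $\lambda\le\lambda_\infty$.
\end{proof}

\subsection{Two obstructions to faster convergence}\label{sec:upper}

Assume (i)--(iii), and suppose that $\cW_2(\rho_t,\rho_\infty)\le Ce^{-\omega t}\cW_2(\rho_0,\rho_*)$ for all $\rho_0\in\cB(\rho_*,\delta)$. We show that $\omega\le\min(\lambda_*,\omega_\infty)$. In particular, this shows that $\omega_\infty>0$.

\medskip\noindent\emph{A small mass far away.} Let $\e=\delta/2$ and $\rho_0=(1-m)\rho_*+m\delta_x$, with $m=\e^2/|x|^2$. Then $\cW_2(\rho_0,\rho_*)\le\e+o(1)$ as $|x|\to\infty$. The function $y\mapsto(|y|-M)_+$ is $1$-Lipschitz, and $\rho_\infty$ has uniformly Gaussian tails. By Lemma~\ref{lem:dyn},
\begin{align*}
\cW_2(\rho_t,\rho_\infty)&\ge\|(|\cdot|-M)_+\|_{L^2(\rho_t)}-\|(|\cdot|-M)_+\|_{L^2(\rho_\infty)}\\
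&\ge\sqrt m\,(|\phi_t(x)|-M-C_t)-Ce^{-cM^2}.
\end{align*}
Letting $|x|\to\infty$ and then $M\to\infty$ gives $b(t)\le Ce^{-\omega t}$. Hence $\omega\le\omega_\infty$.

\medskip\noindent\emph{The slowest mode.} Let $\mu=\rho_*$, and let $a_*$ solve \eqref{eq:eig} with $\lambda=\lambda_*$. Fix a centered $w\in\mathcal C_c^\infty$ with $\la Aa_*,w\ra=1$. Given $\eta\in(0,1)$, choose $\psi\in\mathcal C_c^\infty$ within distance $\eta$ of $Aa_*$ in $H^1(\mu)$. For every $a\in H^1_\mu$ we have $\la\na Aa_*,\na Aa\ra=\lambda_*\la Aa_*,a\ra$. Lemma~\ref{lem:exp} therefore gives
\begin{equation}\label{eq:mode}
\Big|\int\na\psi\cdot\na\ln\frac\rho{\Gamma(\rho)}\dd\rho-\lambda_*\int\psi\,\dd(\rho-\mu)\Big|\le C\eta\sqrt{\cI(\rho|\mu)}+C_\psi\cI(\rho|\mu)
\end{equation}
when $\cI(\rho|\mu)\le1$. When $\cI(\rho|\mu)>1$, the same bound follows from \eqref{eq:T2} and \eqref{eq:comp}.

Start from $\rho_0\propto(1+\e w)^2\mu$, and fix $T$. By \eqref{eq:flow}, \eqref{eq:comp}, \eqref{eq:test} and (P1), $\int_0^T\cI(\rho_t|\mu)\dd t\le C_T\e^2$. The function $y(t)=\int\psi\,\dd(\rho_t-\mu)$ satisfies $y(0)=2\e\la\psi,w\ra+o(\e)$, and $|y'+\lambda_*y|$ is the left-hand side of \eqref{eq:mode} at $\rho_t$. Hence, as $\e\to0$,
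\[
y(T)\ge2e^{-\lambda_*T}\e-C_T\eta\e-o(\e).
\]
On the other hand, $\rho_\infty\in\cK$ and $\cI(\rho_\infty|\mu)\le C\e^2$. So \eqref{eq:mode} gives $|\int\psi\,\dd(\rho_\infty-\mu)|\le C\eta\e+o(\e)$. By Taylor's formula,
\begin{align*}
\Big|\int\psi\,\dd(\rho_T-\rho_\infty)\Big|&\le\|\na\psi\|_{L^2(\rho_\infty)}\cW_2(\rho_T,\rho_\infty)+C_\psi\cW_2^2(\rho_T,\rho_\infty)\\
&\le Ce^{-\omega T}\e+o(\e).
\end{align*}
Divide by $\e$, and let $\e\to0$ and then $\eta\to0$. We get $e^{-\lambda_*T}\le Ce^{-\omega T}$, with $C$ independent of $T$. Hence $\omega\le\lambda_*$.

\subsection{Reaching the optimal rate}

\begin{proof}[Proof of (c)]
Let $p>0$ be a constant for which \eqref{NLLSI} holds. Fix $c\in(0,p/4]$ and $\omega'$ such that $\omega+c<\omega'<\omega_\infty$. Consider a solution with $\rho_0\in\cB(\rho_*,\delta)$, where $\delta$ is small. Set
\[
\mu=\rho_\infty,\qquad\lambda=\min(\lambda_*(\mu),\omega),\qquad r_t=\cF(\rho_t)-\cF_*,\qquad\e_t^2=\cH(\rho_t|\mu).
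\]
All constants below are independent of the solution. By \eqref{eq:T2}, \eqref{eq:comp} and \eqref{eq:Tal}, for $t\ge1$,
\begin{equation}\label{eq:rough}
\cW_2^2(\rho_t,\mu)\le Cr_t,\qquad C^{-1}r_t\le\e_t^2\le Cr_t,\qquad r_t\le e^{-2p(t-1)}r_1.
\end{equation}
Moreover $r_1\le C\cW_2^2(\rho_0,\cK)$ by (P1) and \eqref{EXP}. It is thus enough to prove that $r_t\le Ce^{-2\lambda t}r_1$ for $t\ge1$.

We measure the part of the entropy that the linearization does not see by
\[
\Theta_t=\int\Phi\Big(\Big|\frac{\rho_t}\mu-1\Big|\Big)\dd\mu,\qquad\Phi(s)=\min\big(s^3,s\ln(e+s)\big).
\]
The function $\Phi$ is increasing, and $\Phi(2s)\le8\Phi(s)$. For $h=(1+g)^2$, we have $|\chi(g)|\le C\Phi(|h-1|)\le C'(h\ln h-h+1)$. In particular $\Theta_t\le Cr_t$.

\medskip\noindent\emph{Step 1: the free energy.} For $t\ge1$,
\begin{equation}\label{eq:step1}
\cD(\rho_t)\ge2\lambda r_t-C\Theta_t-Cr_t^{3/2}.
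\end{equation}
This is clear if $\cD(\rho_t)\ge2\lambda r_t$. Otherwise $\cI(\rho_t|\mu)\le Cr_t\le1$ by \eqref{eq:comp}, and \eqref{eq:step1} follows from Lemma~\ref{lem:exp} and $\lambda Q(a)\le\|\na Aa\|^2$.

\medskip\noindent\emph{Step 2: splitting the density.} Fix $t\ge1$. Write $h=\rho_t/\mu$, $\e=\e_t$ and $\Theta=\Theta_t$. We may assume that $0<\e\le\frac12$. Let
\[
\Omega=\{h>1/\e\},\qquad\alpha_0=h\mathbf 1_{\Omega^c},\qquad\beta_0=h\mathbf 1_\Omega,\qquad m=\int\beta_0\dd\mu.
\]
We have $\int_{h>2}h\ln h\,\dd\mu\le C\Theta\le C\e^2$. Hence $m\le C\Theta/|\ln\e|$ and $\mu(\Omega)\le\e m\le C\e^3$.

Young's inequality gives $c_0|x|^2h\le h\ln h+e^{c_0|x|^2}$. Choose $c_0>0$ such that $\int e^{6c_0|x|^2}\dd\mu\le C$. By H\"older's inequality, $\int_\Omega e^{c_0|x|^2}\dd\mu\le C\mu(\Omega)^{5/6}$. Therefore
\begin{equation}\label{eq:beta0}
\int|x|^2\beta_0\dd\mu\le C(\Theta+\e^{5/2}).
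\end{equation}
Next, $\int_{h\le2}|h-1|^2\dd\mu\le C\e^2$ and $\int_{2<h\le1/\e}h^{3/2}\dd\mu\le C\e^{3/2}$. With the bound on $\mu(\Omega)$, this gives
\begin{equation}\label{eq:alpha0}
\|\alpha_0-1\|_{L^{3/2}(\mu)}\le C\e.
\end{equation}
Let $\alpha_s\mu$ and $\beta_s\mu$ be the images of $\alpha_0\mu$ and $\beta_0\mu$ under the diffusion with the time-dependent drift $-\na(V+U_{\rho_{t+s}})$. Then $\rho_{t+s}=(\alpha_s+\beta_s)\mu$. By \eqref{eq:rough}, this drift differs from $-\na(V+U_\mu)$ by at most $C\e$.

\medskip\noindent\emph{Step 3: the bulk.} Let $Y$ be the diffusion with drift $-\na(V+U_\mu)$, and let $P_s$ be its semigroup. The Girsanov density $Z$ of the perturbed diffusion on $[0,s]$ satisfies $\sup_x\mathbb E_x|Z-1|^5\le C_s\e^5$. For bounded $f$,
\[
\int f(\alpha_s-1)\dd\mu=\int(\alpha_0-1)\,\mathbb E_x[Zf(Y_s)]\,\mu(\dd x)+\mathbb E_\mu[(Z-1)f(Y_s)].
\]
The last term is at most $C_s\e\|f\|_{L^{3/2}(\mu)}$ in absolute value. In the first one, $|\mathbb E_x[Zf(Y_s)]|\le C_s(P_s|f|^{5/4})^{4/5}(x)$.

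By Gross' theorem \cite[Section 5.2]{BGL} and the uniform LSI, there is $s_0$ such that $P_s$ is a contraction from $L^{6/5}(\mu)$ to $L^{12/5}(\mu)$ for $s\ge s_0$. For such $s$, $\|(P_s|f|^{5/4})^{4/5}\|_{L^3(\mu)}\le\|f\|_{L^{3/2}(\mu)}$. By \eqref{eq:alpha0} and duality,
\begin{equation}\label{eq:alphas}
\|\alpha_s-1\|_{L^3(\mu)}\le C_s\e\qquad(s\ge s_0).
\end{equation}

\noindent\emph{Step 4: the tail.} For large $T$ we have $b(T)<e^{-\omega'T}$, so $|\phi_T(x)|\le e^{-\omega'T}|x|+C_T$. By Lemma~\ref{lem:dyn} and \eqref{eq:beta0},
\[
\int|x|^2\beta_T\dd\mu\le Ce^{-2\omega'T}(\Theta+\e^{5/2})+C_Tm.
\]
If $m>0$, apply the entropy bound of Lemma~\ref{lem:dyn} to the probability measure $\beta_T\mu/m$. Since $m\le1$ and $k\ln(e+k)\le k\ln k+e$, we get
\[
\int\beta_{T+1}\ln(e+\beta_{T+1})\dd\mu\le m\big(\cH(\beta_{T+1}\mu/m\,|\,\mu)+e\big)\le C\Big(\int|x|^2\beta_T\dd\mu+m\Big).
\]
Now $\Phi(|\alpha+\beta-1|)\le8|\alpha-1|^3+8\beta\ln(e+\beta)$. Together with \eqref{eq:alphas}, this gives
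\[
\Theta_{t+T+1}\le\Big(C_0e^{-2\omega'T}+\frac{C_T}{|\ln\e_t|}\Big)\Theta_t+C_T\e_t^{5/2},
\]
where $C_0$ does not depend on $T$. We first choose $T$ large and then $\delta$ small. With $\tau=T+1$, we obtain
\begin{equation}\label{eq:step4}
\forall t\ge1,\qquad\Theta_{t+\tau}\le\tfrac12e^{-2(\omega+c)\tau}\Theta_t+Cr_t^{5/4}.
\end{equation}

\noindent\emph{Step 5: conclusion.} For $t_1>1$, let
\[
M=\sup_{t\in[1,t_1]}e^{2\lambda t}r_t,\qquad M'=\sup_{t\in[1,t_1]}e^{2(\lambda+c)t}\Theta_t.
\]
Since $c\le p/4$, \eqref{eq:rough} gives $e^{2(\lambda+c)t}r_t^{5/4}\le Cr_1^{1/4}M$ on $[1,t_1]$. On $[1,1+\tau]$ we have $\Theta_t\le Cr_1$. As $\lambda\le\omega$, \eqref{eq:step4} yields
\[
M'\le Cr_1+\tfrac12M'+Cr_1^{1/4}M.
\]
By \eqref{eq:step1}, $(e^{2\lambda t}r_t)'\le Ce^{-2ct}(M'+r_1^{1/4}M)$ on $[1,t_1]$. Thus $M\le C(r_1+M'+r_1^{1/4}M)$. For small $\delta$ the two inequalities give $M\le Cr_1$, uniformly in $t_1$.
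\end{proof}

\begin{proof}[Proof of (b)]
The upper bound was proved in Section~\ref{sec:upper}. The lower bound follows from (c), once we know that $\lambda_*$ is lower semicontinuous on $\cK$ at $\rho_*$.

Let $\mu_n\to\rho_*$ in $\cK$, with $\lambda_*(\mu_n)\to\lambda'<\infty$. For large $n$, \eqref{NLLSI} holds around $\mu_n$ with the same constant $p$. So $Q_n\ge0$ and $\lambda'\ge p>0$. Let $a_n$ solve \eqref{eq:eig} at $\mu_n$ for the eigenvalue $\lambda_*(\mu_n)$, with $\|a_n\|_n=1$. Then $\|\na A_na_n\|_n^2=\lambda_*(\mu_n)Q_n(a_n)$ is bounded, and hence so is $\|\na a_n\|_n$. By Lemma~\ref{lem:cpt}, a limit $a$ has norm $1$ and solves \eqref{eq:eig} at $\rho_*$ with $\lambda=\lambda'$. Lemma~\ref{lem:eig} gives $\lambda'\ge\lambda_*(\rho_*)$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Application to the granular media equation}\label{sec:examples}

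Suppose first that $\na^2V\to+\infty$ at infinity, and let $k>0$. For large $M$, the potential $V+M\sqrt{1+|x|^2}$ is $k$-convex. By the Bakry--\'Emery criterion and Lemma~\ref{lem:tilt}, $\gamma$ satisfies a LSI and $\lambda_\infty\ge k$. Also $x\cdot\na V(x)\ge k|x|^2-C_k$, so $b(t)\le e^{-kt}$. Hence $\lambda_\infty=\omega_\infty=\infty$, and both optimal constants in Theorem~\ref{thm:main} equal $\lambda_*$.

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
After the dilation, we are in Example~\ref{ex:pair} with $W_\rho(x,y)=-2\kappa\,x\cdot y$ and $V(x)=P(|x|^2)$, where $P$ is a quadratic polynomial with $P''>0$. So $\lambda_\infty=\omega_\infty=\infty$.

Let $\nu_r\propto e^{rx_1}\gamma$ and $\Lambda(r)=\ln\int e^{rx_1}\dd\gamma$. Up to an isometry, the stationary solutions with non-zero mean are the $\nu_r$ with $r>0$ and $\Lambda'(r)/r=1/(2\kappa)$. The covariance matrix of $\nu_r$ is the Hessian of the radial function $y\mapsto\Lambda(|y|)$. It is thus diagonal, with $\mathrm{Var}(x_1)=\Lambda''(r)$ and $\mathrm{Var}(x_i)=\Lambda'(r)/r$ for $i\ge2$. The operator $A$ multiplies the centered coordinate $x_i$ by $1-2\kappa\mathrm{Var}(x_i)$, and it is the identity on the orthogonal complement of the coordinates.

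We claim that $\Lambda''(r)<1/(2\kappa)$ at such a stationary solution. For $d=1$ this is known: it is the inequality $f'(m_+)<1$ recalled in \cite[Section 3.2.1]{MR} from \cite{Tugaut}. For $d\ge2$, write $x=(x_1,x')$. Then
\[
\Big(\frac{\Lambda'(r)}r\Big)'=\mathrm{Cov}_{\nu_r}(x_2^2,x_1)=\mathrm{Cov}_{\nu_r}\big(q(|x_1|),|x_1|\tanh(r|x_1|)\big),
\]
where $q(s)$ is the mean of $|x'|^2/(d-1)$ under the density proportional to $\exp(-P(|x'|^2)-P''s^2|x'|^2)$. The function $q$ is strictly decreasing, so this covariance is negative. This proves the claim, and also the uniqueness of $r$.

Therefore $Q\ge0$ and $\dim N=d-1$. Near $\rho_*$, the set $\cK$ is the orbit of $\rho_*$ under rotations, which has dimension $d-1$. So $\rho_*$ is a Morse--Bott minimizer, and $\lambda_*$ is constant along the orbit. Theorem~\ref{thm:main} applies, with any $\omega>\lambda_*$ in (c).
\end{proof}

\begin{Example}[the spectral gap is not always the rate]\label{ex:gauss}
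Let $\gamma$ be the standard Gaussian measure, and let $\cU(\rho)=\frac\kappa2|\int x\,\dd\rho|^2$ with $\kappa>0$. Then $\cK=\{\gamma\}$. The operator $A$ multiplies linear functions by $1+\kappa$ and fixes the Hermite polynomials of higher degree. Thus $\lambda_*=\min(1+\kappa,2)>1$. On the other hand $b(t)=e^{-t}$, so $\omega_\infty=1$. By the Gaussian LSI and its saturation by translations, $\lambda_\infty=1$. Both optimal constants in Theorem~\ref{thm:main} are therefore equal to $1$, which is strictly less than $\lambda_*$, however small the ball.
\end{Example}

\section{The Vlasov--Fokker--Planck equation}\label{sec:VFP}

We now consider, on $\R^{2d}$,
\begin{equation}\label{eq:VFP}
\partial_t\rho_t+v\cdot\na_x\rho_t=\na_v\cdot\big(\na_v\rho_t+(v+\na(V+U_{\rho_t^x}))\rho_t\big),
\end{equation}
where $\rho^x$ is the position marginal. Let $\mathcal N$ be the standard Gaussian law of $v$. The free energy $\cF_k(\rho)=\cH(\rho|\gamma\otimes\mathcal N)+\cU(\rho^x)$ satisfies Assumption~\ref{as:1} on $\R^{2d}$. Its local equilibria are $\Gamma_k(\rho)=\Gamma(\rho^x)\otimes\mathcal N$, and its critical set is $\cK_k=\{\mu\otimes\mathcal N:\mu\in\cK\}$. Let $\cD_k(\rho)=\cI(\rho|\Gamma_k(\rho))$.

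We keep the standing hypotheses of \cite[Section 4]{MR}: $\sup_\rho\|\na^2(V+U_\rho)\|_\infty<\infty$, $\cF$ is bounded below, and solutions have the regularity stated in \cite[Assumption 8]{MR}. Then $\cF_k$ is non-increasing along \eqref{eq:VFP}, and for $\mu\in\cK_k$,
\begin{equation}\label{eq:kin}
\cD_k(\rho_{t+1})\le C\big(\cF_k(\rho_t)-\cF_k(\rho_{t+1})\big),\qquad\cH(\rho_{t+1}|\mu)\le C\cW_2^2(\rho_t,\mu).
\end{equation}
These two bounds are \cite[Propositions 18 and 19]{MR}, the first one evaluated at time $1$. They are due to \cite{CLRW} and \cite{QRW} respectively.

\begin{thm}\label{thm:VFP}
Under these hypotheses and Assumptions~\ref{as:1} and \ref{as:2}, let $\rho_*\in\cK$. Property (ii) of Theorem~\ref{thm:main} holds for \eqref{eq:VFP} around $\rho_*\otimes\mathcal N$ if and only if $\rho_*$ is a Morse--Bott minimizer of $\cF$. If Assumption~\ref{as:3} also holds, then Theorem~\ref{thm:analytic} is true for \eqref{eq:VFP}, $\cF_k$ and $\cD_k$, with the same exponents.
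\end{thm}

\begin{proof}
The drift is Lipschitz, so the synchronous coupling of Lemma~\ref{lem:dyn} gives the first item of that lemma, with $2L$ replaced by another constant. Together with \eqref{eq:kin}, this yields (P1)--(P3) for $\cF_k$ and $\cD_k$, with $s_n=n+1$. Next,
\[
\cF_k(\rho)=\cF(\rho^x)+\cH(\rho|\rho^x\otimes\mathcal N),\qquad2\cH(\rho|\rho^x\otimes\mathcal N)\le\cD_k(\rho),\qquad\cD(\rho^x)\le\cD_k(\rho).
\]
These follow from the chain rule, the Gaussian LSI and Jensen's inequality. So \eqref{LOJ} passes from $\cF$ to $\cF_k$ with the same $\theta$. Moreover $\rho_*$ is a local minimizer of $\cF$ if and only if $\rho_*\otimes\mathcal N$ is a local minimizer of $\cF_k$.

Proposition~\ref{prop:conv} and items 2 and 3 of Theorem~\ref{thm:analytic} use the dynamics only through (P1)--(P3). This proves the last statement. With Theorem~\ref{thm:main}, it also proves (ii) at a Morse--Bott minimizer.

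Conversely, assume (ii) for \eqref{eq:VFP}, and take $\rho_0=\nu\otimes\mathcal N$ with $\nu$ close to $\rho_*$. As for \eqref{eq:EB}, we get $\cW_2(\nu,\cK)\le C\sqrt{\cD_k(\rho_0)}=C\sqrt{\cD(\nu)}$. As in Section~\ref{sec:equiv}, this forces $\zeta=0$ near $0$. Then $\cF(\nu)=\cF_k(\rho_0)\ge\cF_k(\rho_\infty)=\cF_*$, so $Q\ge0$. We conclude by \eqref{eq:MB}.
\end{proof}

\end{document}
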